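\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\bf A short proof of the DT/ncDT flop formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\pA}{{}^{p}\!A_Y}
\newcommand{\QD}{\mathbb{Q}[\![\Delta]\!]}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Coh}{Coh}
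\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's formulas relating the Donaldson-Thomas
invariants of a Calabi-Yau 3-fold, of its flop, and of Van den Bergh's
non-commutative resolution. The wall-crossing takes place inside the
category of coherent sheaves, and reduces to one torsion pair and one
linear recursion. We use no stability conditions, no stable pairs and
no generalized Donaldson-Thomas invariants. In particular, neither the
DT/PT correspondence nor Joyce's no-poles theorem is needed.
\end{abstract}

\section{Introduction}

In~\cite{To2}, Toda determined how the curve counting Donaldson-Thomas
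(DT) invariants of a Calabi-Yau 3-fold change under a flop, and how they
are related to non-commutative Donaldson-Thomas (ncDT) invariants.
We give a new proof of these formulas, which needs considerably less
theory than the earlier ones.

\subsection{Motivation}
Let $X$ be a smooth projective 3-fold over $\mathbb{C}$ with $K_X=0$
and $H^1(X,\oO_X)=0$, and consider a flop
\[
X^{+}\xrightarrow{\ f^{+}\ }Y\xleftarrow{\ f\ }X,\qquad
\phi=f^{-1}\circ f^{+}\colon X^{+}\dashrightarrow X.
\]
For flops of $(-1,-1)$-curves, the DT invariants of $X$ and $X^{+}$ were
compared by Hu and Li~\cite{HuLi}. The ncDT invariants of the conifold
were introduced by Szendr\H{o}i~\cite{Sz}, and computed by
Young~\cite{Yo} and by Nagao and Nakajima~\cite{NN}.

For arbitrary flops we know of two proofs. Toda~\cite{To2} constructs a
space of weak stability conditions on a triangulated category and crosses
walls in it. He assumes a conjecture on the local structure of the moduli
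stack of complexes, which has since been settled (cf.~\cite{To3}).
Calabrese~\cite{Ca} avoids stability conditions. He constructs a Hall
algebra of perverse coherent sheaves, and proves a chain of identities in
it; see also the survey~\cite{BrS}. Both proofs go through stable pairs,
and both rest on two substantial theorems: the DT/PT
correspondence~\cite{To1},~\cite{BrH}, and Joyce's no-poles
theorem~\cite[Theorem~8.7]{Jo}. Our aim is to do without them.

\subsection{Donaldson-Thomas theory}
Let $N_1(X)$ be the group of one-cycles modulo numerical equivalence, and
put $N=\mathbb{Z}\oplus N_1(X)$. For $v=(n,\beta)\in N$ we write
$z^v=x^ny^{\beta}$. Let $I_v(X)$ be the Hilbert scheme of subschemes
$Z\subset X$ with $\dim Z\le 1$, $\chi(\oO_Z)=n$ and $[Z]=\beta$.
By~\cite{Beh}, the degree of its virtual class is its Euler characteristic
weighted by its Behrend function $\nu$. So the generating series is
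\[
\DT(X)=\sum_{v\in N}\chi(I_v(X),\nu)\,z^v .
\]
The terms with $f_{\ast}\beta=0$ form the series $\DT(X/Y)$, and those with
$\beta=0$ form the series $\DT_0(X)$. We put
$\DT'(X/Y)=\DT(X/Y)/\DT_0(X)$.

\subsection{Non-commutative Donaldson-Thomas theory}
For $p=0,-1$, Bridgeland~\cite{BrF} defines an abelian category
${}^p\!\Per(X/Y)\subset D^b(X)$ which contains $\oO_X$. By Van den
Bergh~\cite{VdB}, it is equivalent to the category of coherent modules over
a sheaf of algebras $\pA$ on $Y$. Let $I_v(\pA)$ be the moduli scheme of
subobjects of $\oO_X$ in ${}^p\!\Per(X/Y)$ whose quotient $G$ satisfies
$\dim\Supp G\le 1$, $\chi(G)=n$ and $[G]=\beta$. The ncDT invariants
of~\cite{To2} are the degrees of the virtual classes of these schemes.
Again by~\cite{Beh}, their generating series is
\[
\DT(\pA)=\sum_{v\in N}\chi(I_v(\pA),\nu)\,z^v .
\]
Its terms with $f_{\ast}\beta=0$ form the series $\DT_0(\pA)$.

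\subsection{Main result}
Let $\phi_{\ast}$ and $i$ be the changes of variables
$(n,\beta)\mapsto(n,\phi_{\ast}\beta)$ and $(n,\beta)\mapsto(n,-\beta)$.
The following is the main theorem of~\cite{To2}, without its conjectural
hypothesis.

\begin{thm}\label{thm:main}
For $p=0$ and $p=-1$, we have
\begin{align}
\label{main1}
\DT(X/Y)&=i\circ\phi_{\ast}\DT(X^{+}/Y),\\
\label{main2}
\DT_0(\pA)&=\DT(X/Y)\cdot\phi_{\ast}\DT'(X^{+}/Y),\\
\label{main3}
\frac{\DT(X)}{\DT(X/Y)}&=\frac{\DT(\pA)}{\DT_0(\pA)}
=\phi_{\ast}\frac{\DT(X^{+})}{\DT(X^{+}/Y)}.
\end{align}
The same formulas hold for the series of unweighted Euler characteristics.
\end{thm}

Besides the basic properties of Behrend functions, the only result of DT
theory that we quote is the integration map for families of coherent
sheaves parameterized by varieties (Theorem~\ref{thm:int}). Both earlier
proofs use it too, in a version extended to complexes. No lemma
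of~\cite{To2} is used. Along the way, Toda also expands the series
in~(\ref{main2}) in terms of generalized DT invariants. Those expansions are
not part of Theorem~\ref{thm:main}, and we neither need nor reprove them.

\subsection{Outline of the proof}
The category ${}^p\!\Per(X/Y)$ is the tilt of $\Coh(X)$ at a torsion pair
$(\tT,\fF)$. There are four steps.

\smallskip
(1) A perverse subobject of $\oO_X$ is a rank one sheaf, possibly with
torsion. We decompose such sheaves in two ways, and obtain an identity
$\delta\ast\iI=\pP\ast\delta$ in the ordinary Hall algebra of $\Coh(X)$.
Here $\iI$, $\pP$ and $\delta$ count ideal sheaves, perverse ideal sheaves
and objects of $\fF$.

(2) We rigidify the objects of $\fF$ by a linear functional. This gives a
difference equation for $\delta$, and hence a recursion for conjugation by
$\delta$. The recursion replaces the no-poles theorem, and shows that
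$\DT(X)=R\cdot\DT(\pA)$. We do not compute the series $R$ directly. All we
use is that its non-constant terms have \emph{negative} exceptional curve
classes.

(3) Doing this on both sides of the flop gives~(\ref{main3}). It also gives
two factorizations of $\DT_0(\pA)$ according to the sign of the curve
class. Such a factorization is unique, and~(\ref{main2}) follows. This
replaces the DT/PT correspondence.

(4) Formula~(\ref{main1}) needs no wall-crossing. It holds because $X$ and
$X^{+}$ are biholomorphic near their exceptional curves.

\smallskip
The closest earlier work is~\cite{Ca}, where the two Hilbert schemes are
already compared through the torsion pair $(\tT,\fF)$. Calabrese works with
the quotients of $\oO_X$, which are complexes, and we work with the kernels.
That the kernels are sheaves was observed by Bridgeland~\cite{BrF}.
Torsion pair identities for objects of positive rank appear in~\cite{To3}.
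For the conifold, the direct passage between the DT and ncDT chambers
appears in~\cite{NN}. Our difference equation is a variant of the quotient
identity of Engel and Reineke~\cite[Lemma~5.1]{ER}, versions of which are
used in~\cite{BrH} and~\cite{Ca}. Kontsevich and
Soibelman~\cite[Section~7]{KS} relate such equations to the absence of
poles, and auxiliary framings are a standard tool in
wall-crossing~\cite{JS},~\cite{KLT}. The uniqueness in (3) is the formal
Wiener-Hopf principle. The biholomorphism in (4) is due to
Koll\'ar~\cite{Ko}. What we believe to be new is the recursion in
Proposition~\ref{prop:conj}, and the way these ingredients are combined.

\subsection{Content of the paper}
Section~\ref{sec:pre} collects the background. Section~\ref{sec:id}
contains the two Hall algebra identities, and Section~\ref{sec:wall} the
recursion. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
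The proofs of two lemmas are postponed to Section~\ref{sec:tech}.

\subsection{Notation and convention}
We work over $\mathbb{C}$. Sheaves are coherent, and
$D^b(X)=D^b(\Coh(X))$. If $G\in D^b(X)$ is supported in dimension $\le 1$,
we put $\cl(G)=(\chi(G),[G])\in N$, where $[G]=\ch_2(G)$. For
$v=(n,\beta)$, a sheaf has \emph{type} $(r,v)$ if its Chern character is
numerically $(r,0,-\beta,-n)$. An \emph{ideal sheaf} always means the ideal
of a subscheme $Z$ with $\dim Z\le 1$; it has type $(1,\cl(\oO_Z))$.

\section{Preliminaries}\label{sec:pre}

\subsection{Flops}
Throughout, $f$ and $f^{+}$ are birational morphisms from smooth projective
Calabi-Yau 3-folds onto a normal projective Gorenstein 3-fold $Y$. They are
isomorphisms in codimension one, they have relative Picard number one, and
$\phi$ is not an isomorphism. Their exceptional loci $C\subset X$ and
$C^{+}\subset X^{+}$ are curves, which are contracted onto the finite set
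$\Sing Y$.

Write $D^{+}$ for the strict transform on $X^{+}$ of a divisor $D$ on $X$.
The isomorphism $\phi_{\ast}\colon N_1(X^{+})\to N_1(X)$ is characterized by
$D\cdot\phi_{\ast}\beta=D^{+}\cdot\beta$, and satisfies
$f_{\ast}\phi_{\ast}=f^{+}_{\ast}$. We fix an ample divisor $\omega$ on $X$.
Then $-\omega^{+}$ is $f^{+}$-ample, so
\begin{equation}\label{sign}
\omega\cdot\phi_{\ast}[\Gamma]<0\quad\text{for every curve }
\Gamma\subset C^{+}.
\end{equation}
The next lemma is Koll\'ar's description of flops~\cite[Theorem~2.4]{Ko}.
We recall its proof in Section~\ref{sec:tech}, in order to check the
statement on curve classes.

\begin{lem}\label{lem:kollar}
There are analytic open neighborhoods $U\supset C$, $U^{+}\supset C^{+}$ and
a biholomorphic map $j\colon U^{+}\to U$, such that $j(C^{+})=C$ and
$[j(\Gamma)]=-\phi_{\ast}[\Gamma]$ for every curve $\Gamma\subset C^{+}$.
\end{lem}

\subsection{Perverse coherent sheaves}
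Let $\cC$ be the category of sheaves on $X$ killed by $\dR f_{\ast}$.
By~\cite[Section~3.1]{VdB}, there are torsion pairs on $\Coh(X)$,
\begin{align*}
{}^{0}\tT&=\{T: R^1f_{\ast}T=0\},\\
{}^{0}\fF&=\{F: f_{\ast}F=0,\ \Hom(\cC,F)=0\},\\
{}^{-1}\tT&=\{T: R^1f_{\ast}T=0,\ \Hom(T,\cC)=0\},\\
{}^{-1}\fF&=\{F: f_{\ast}F=0\}.
\end{align*}
We fix $p\in\{0,-1\}$ and usually omit it. The category
$\Per={}^p\!\Per(X/Y)$ consists of the complexes $G$ with
$\hH^{-1}(G)\in\fF$, $\hH^0(G)\in\tT$ and no other cohomology.
The class $\tT$ contains $\oO_X$ and is closed under quotients. The class
$\fF$ is closed under subsheaves and extensions. Since $f_{\ast}F=0$, the
support of a non-zero $F\in\fF$ is a curve contained in $C$.

\begin{thm}[{\cite[Theorem~A]{VdB}}]\label{thm:vdb}
There is a vector bundle $\eE$ on $X$ such that, with
$A_Y=f_{\ast}\eE nd(\eE)$, the functor
$\Theta=\dR f_{\ast}(\eE^{\vee}\otimes -)$ is an equivalence
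$D^b(X)\to D^b(\Coh(A_Y))$ which maps $\Per$ onto $\Coh(A_Y)$.
\end{thm}

A sheaf $G$ lies in $\tT$ exactly when $G\in\Per$, and in $\fF$ exactly when
$G[1]\in\Per$. So if $f(\Supp G)$ is finite, the theorem gives
\begin{equation}\label{test}
G\in\tT\iff\Ext^1(\eE,G)=0,\qquad G\in\fF\iff\Hom(\eE,G)=0.
\end{equation}

\begin{thm}[{\cite[Section~4]{BrF}}]\label{thm:br}
There is a Fourier-Mukai equivalence $\Phi\colon D^b(X^{+})\to D^b(X)$ which
maps ${}^{-1}\!\Per(X^{+}/Y)$ onto ${}^{0}\!\Per(X/Y)$, satisfies
$\dR f_{\ast}\circ\Phi\cong\dR f^{+}_{\ast}$, and is induced by $\phi$ over
$Y\setminus\Sing Y$.
\end{thm}

By adjunction, $\Phi(\oO_{X^{+}})\cong\oO_X$. Let $G\in D^b(X^{+})$ be
supported in dimension $\le 1$, and let $D$ be a divisor on $X$. The complex
$\Phi(\oO(D^{+}))$ agrees with $\oO(D)$ outside $C$, so it has rank one and
first Chern class $D$. As $\Phi$ preserves Euler pairings, Riemann-Roch gives
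$\chi(G)-D^{+}\cdot[G]=\chi(\Phi G)-D\cdot[\Phi G]$
(cf.~\cite[(4.6)]{BrF}). Since $D$ is arbitrary,
\begin{equation}\label{class}
\cl(\Phi G)=\phi_{\ast}\cl(G).
\end{equation}

\subsection{Moduli spaces and Behrend functions}
The Behrend function of a scheme or stack is multiplicative for products.
Under a smooth morphism of relative dimension $k$, it pulls back to $(-1)^k$
times the Behrend function. For a scheme, its value at a point depends only
on the complex analytic germ there. See~\cite{Beh} and~\cite[Section~4]{JS}.

A \emph{perverse ideal sheaf} is a subobject of $\oO_X$ in $\Per$ whose
quotient is supported in dimension $\le 1$. For $p=-1$, these are simple
sheaves, and the projective scheme $I_v(A_Y)$ is their fine moduli
space~\cite[Section~5]{BrF}. That is, it represents the functor of flat
families whose closed fibers are perverse ideal sheaves of type $(1,v)$,
modulo line bundles from the base.

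The equivalence $\Phi$ acts on families and preserves the structure sheaf.
So the same statements hold for $p=0$. Moreover, let $A_Y^{+}$ be the algebra
attached to $X^{+}$ and the perversity $-1-p$. Then~(\ref{class}) gives
$I_v(A_Y^{+})\cong I_{\phi_{\ast}v}(A_Y)$, and hence
\begin{equation}\label{ncflop}
\DT(A_Y)=\phi_{\ast}\DT(A_Y^{+}),\qquad
\DT_0(A_Y)=\phi_{\ast}\DT_0(A_Y^{+}).
\end{equation}
(For $p=-1$, apply Theorem~\ref{thm:br} with $X$ and $X^{+}$ exchanged.)

Since $H^1(X,\oO_X)=0$, the Hilbert scheme $I_v(X)$ is in the same sense the
fine moduli space of ideal sheaves~\cite[Lemma~B.5.6]{KPS}. Let $\mM$ be the
stack of all sheaves on $X$, and let $I$ be $I_v(X)$ or $I_v(A_Y)$. As the
sheaves in question are simple, they form a substack
$I\times B\mathbb{G}_m$ of $\mM$. It is defined by a condition on closed
fibers, so its inclusion is formally \'etale, and thus open. Therefore
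$I\to\mM$ is a $\mathbb{G}_m$-torsor over an open substack, and
\begin{equation}\label{behrend}
\nu_{\mM}|_{I}=-\nu_{I}.
\end{equation}

\subsection{The Hall algebra of coherent sheaves}
We follow~\cite{BrI}. The Hall algebra $H$ is the Grothendieck group of
morphisms $\xX\to\mM$, where $\xX$ is a stack of finite type with affine
stabilizers. The class $[\xX\to\mM]$ is additive in disjoint unions. It is
unchanged by a \emph{geometric bijection} over $\mM$, that is, a morphism
inducing an equivalence on groupoids of $\mathbb{C}$-points. Put
$\LL=[\mathbb{A}^1]$. Replacing $\xX$ by a rank $k$ vector bundle over it
multiplies the class by $\LL^k$, and replacing it by a $\mathbb{G}_m$-torsor
multiplies the class by $\LL-1$.

The product $[\xX_1\to\mM]\ast[\xX_2\to\mM]$ is the stack of exact sequences
$0\to E_1\to E\to E_2\to 0$ with $E_k$ given by a point of $\xX_k$, mapped to
$\mM$ by $E$. It is associative, and types add under it. For $k\ge 1$, the
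scalars $\LL$, $\LL-1$ and
\[
[k]=\frac{\LL^k-1}{\LL-1}=1+\LL+\cdots+\LL^{k-1}
\]
act invertibly on $H$. We put $[0]=0$. An element of $H$ is \emph{regular} if
it is a linear combination of classes $[S\to\mM]$ with $S$ a variety, with
coefficients in $\mathbb{Z}[\LL^{\pm 1},[k]^{-1}:k\ge 1]$.

\begin{thm}[{\cite[Theorems~5.1, 5.2]{BrI}, \cite[Theorem~5.11]{JS}}]
\label{thm:int}
There is an additive map $a\mapsto\int a\in\mathbb{Q}$ on regular elements,
such that $\int\LL a=\int a$, and
$\int[S\to\mM]=\chi(S,\nu_{\mM}|_S)$ for every variety $S$.
Let $a$, $b$ be regular elements of types $(r,(n,\beta))$,
$(r',(n',\beta'))$, and let $e=r'n-rn'$ be the Euler pairing of these types.
Then $a\ast b$ and $\{a,b\}=(a\ast b-b\ast a)/(\LL-1)$ are regular, and
\[
\int a\ast b=(-1)^e\int a\cdot\int b,\qquad
\int\{a,b\}=(-1)^e\,e\int a\cdot\int b .
\]
The same holds if $\nu_{\mM}$ and $(-1)^e$ are both replaced by $1$.
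\end{thm}

\begin{rmk}
In~\cite{BrI} the scalars $[k]$ are not inverted. Our version follows by
clearing denominators, because $\int[k]a=k\int a$. The theorem is a general
statement about extensions of two sheaves. It is proved by splitting
$\Ext^1$ into the origin and a $\mathbb{G}_m$-torsor over
$\mathbb{P}(\Ext^1)$, and applying the Behrend function identities of Joyce
and Song for coherent sheaves. It does not involve the no-poles theorem.
\end{rmk}

\subsection{Completions}
Fix a very ample line bundle $\oO_Y(1)$. For $v=(n,\beta)\in N$, put
\[
h(v)=f^{\ast}\oO_Y(1)\cdot\beta,\qquad
d(v)=\rk(\eE)\,n-c_1(\eE)\cdot\beta .
\]
Thus $d(\cl G)=\chi(\eE,G)$. We define monoids
$\Delta_{\fF}\subset\Delta\subset N$ by
\begin{align*}
\Delta&=\{\cl(G): G\in\Per,\ f(\Supp G)\text{ is finite}\},\\
\Delta_{\fF}&=\{\cl(F[1]):F\in\fF\}.
\end{align*}
A sheaf $F\in\fF$ has type $(0,w)$ with $w=\cl(F[1])$. The curve class of a
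non-zero element of $\Delta_{\fF}$ is minus a non-zero effective cycle on
$C$. By Theorem~\ref{thm:br} and~(\ref{class}), $\phi_{\ast}$ maps the monoid
$\Delta$ of $(X^{+},-1-p)$ onto that of $(X,p)$. The following finiteness
statements are proved in Section~\ref{sec:tech}.

\begin{lem}\label{lem:finite}
(i) Let $v=(n,\beta)$ be the class of an object of $\Per$ supported in
dimension $\le 1$. Then $f_{\ast}\beta=0$, $h(v)=0$ and $v\in\Delta$ are
equivalent.

(ii) We have $d>0$ on $\Delta\setminus\{0\}$, and
$\{w\in\Delta:d(w)\le k\}$ is finite for every $k$.

(iii) For every $m$, the function $d$ is bounded below on the set of $v$ with
$h(v)=m$ and $I_v(A_Y)\neq\emptyset$.

(iv) For $w\in\Delta_{\fF}$, the sheaves in $\fF$ of type $(0,w)$ form an
open substack $\mathfrak{F}_w\subset\mM$ of finite type.
\end{lem}

By (ii), the formal sums $\sum_{w\in\Delta}c_wz^w$ form a ring $\QD$, in
which a series with constant term $1$ has an inverse and a logarithm.
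By (i), $\DT(X/Y)$ and $\DT_0(A_Y)$ lie in $\QD$, and they are the parts of
$\DT(X)$ and $\DT(A_Y)$ with $h=0$. Their constant term is $1$, coming from
the rigid sheaf $\oO_X$.

Call a series indexed by $N$ \emph{admissible} if, for every $m$, the
function $d$ is bounded below on the part of its support with $h=m$.
Admissible series form a $\QD$-module. Every coefficient of a product is a
finite sum, so the quotients in Theorem~\ref{thm:main} do not depend on the
choice of $\eE$ or of a completion. We use the same conventions for series
$\sum_v a_v$ of a fixed rank $r$, where $a_v\in H$ has type $(r,v)$.

\section{Two identities in the Hall algebra}\label{sec:id}
We consider the series
\[
\iI=\sum_{v\in N}[I_v(X)\to\mM],\quad
\pP=\sum_{v\in N}[I_v(A_Y)\to\mM],\quad
\delta=\sum_{w\in\Delta_{\fF}}[\mathfrak{F}_w\to\mM].
\]
The terms of $\iI$ and $\pP$ are regular. The series $\delta$ has constant
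term $1$, so it is invertible.

\subsection{Rank one sheaves with torsion}

\begin{lem}\label{lem:two}
For a sheaf $E$ on $X$, the following are equivalent.

(a) There is a morphism $u\colon E\to\oO_X$ with $\ker u\in\fF$ and
$\dim\coker u\le 1$.

(b) There is a subsheaf $F\subset E$ with $F\in\fF$, such that $E/F$ is
isomorphic to an ideal sheaf.

(c) There is a subsheaf $P\subset E$ isomorphic to a perverse ideal sheaf,
such that $E/P\in\fF$.

\noindent
The subsheaves in (b) and (c) are unique.
\end{lem}

\begin{proof}
We first note that the perverse ideal sheaves are exactly the sheaves in
$\tT$ which satisfy (a). Let $0\to P\to\oO_X\to G\to 0$ be exact in $\Per$.
The sequence of cohomology sheaves shows that $\hH^{-1}(P)=0$, so $P\in\tT$,
and that $P\to\oO_X$ has kernel $\hH^{-1}(G)\in\fF$ and cokernel $\hH^0(G)$.
Conversely, suppose that $P\in\tT$ satisfies (a). The cone of $u$ has
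cohomology sheaves $\ker u\in\fF$ and $\coker u\in\tT$, so it lies in $\Per$.
Hence $u$ is a monomorphism in $\Per$.

Conditions (a) and (b) are clearly equivalent. Assume (a), and let
$P\subset E$ be the subsheaf with $P\in\tT$ and $E/P\in\fF$. The kernel of
$u|_P$ is a subsheaf of $\ker u$, so it lies in $\fF$. Its cokernel has
dimension $\le 1$, because $E/P$ does. This proves (c).

Assume (c), and take $u_0\colon P\to\oO_X$ as in (a). By Serre duality,
\[
\Ext^1(E/P,\oO_X)\cong H^2(X,E/P)^{\vee}=0,
\]
so $u_0$ extends to $u\colon E\to\oO_X$. The cokernel of $u$ is a quotient of
$\coker u_0$. The kernel of $u$ is an extension of a subsheaf of $E/P$ by
$\ker u_0$, so it lies in $\fF$. This proves (a).

Finally, $F$ is the torsion subsheaf of $E$, and $P$ is its largest subsheaf
lying in $\tT$.
\end{proof}

\begin{prop}\label{prop:first}
The series $\iI$ and $\pP$ are admissible, and
$\delta\ast\iI=\pP\ast\delta$.
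\end{prop}

\begin{proof}
The series $\pP$ is admissible by Lemma~\ref{lem:finite} (iii). An ideal
sheaf of type $(1,v)$ satisfies (c), so $v=v'+w$ with
$I_{v'}(A_Y)\neq\emptyset$ and $w\in\Delta$. Hence $\iI$ is admissible too.

Divide both sides of the identity by $\LL-1$. This replaces the schemes
$I_v(X)$ and $I_v(A_Y)$ by the corresponding open substacks of $\mM$. The
terms of type $(1,v)$ are then the classes of two stacks of finite type:
the stack $\xX_1$ of pairs $F\subset E$ as in (b), and the stack $\xX_2$ of
pairs $P\subset E$ as in (c). By Lemma~\ref{lem:two}, forgetting the subsheaf
identifies both $\xX_1(\mathbb{C})$ and $\xX_2(\mathbb{C})$ with the groupoid
of sheaves of type $(1,v)$ satisfying (a). So both projections from
$\xX_1\times_{\mM}\xX_2$ are geometric bijections, and the classes agree.
\end{proof}

\subsection{Framed sheaves}
For a sheaf $G$ supported on $C$, put
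\[
V(G)=\Ext^1(\eE,G)=H^1(X,\eE^{\vee}\otimes G).
\]
The functor $V$ is right exact, because $\dim C=1$.

\begin{defi}
A \emph{framing} of $G$ is a linear map $\lambda\colon V(G)\to\mathbb{C}$.
A subsheaf $K\subset G$ is \emph{null} if the composition
$V(K)\to V(G)\to\mathbb{C}$ is zero. The framing is \emph{non-degenerate} if
no non-zero subsheaf is null.
\end{defi}

\begin{lem}\label{lem:frame}
Let $\lambda$ be a framing of $F\in\fF$.

(i) There is a unique subsheaf $K\subset F$ such that $\lambda$ is pulled back
from a non-degenerate framing of $F/K$. That framing is unique, and both $K$
and $F/K$ lie in $\fF$.

(ii) If $\lambda$ is non-degenerate, then $(F,\lambda)$ has no non-trivial
automorphism.
\end{lem}

\begin{proof}
By right exactness, the image of a morphism $g\colon G\to F$ of sheaves
supported on $C$ is null if and only if $\lambda\circ V(g)=0$.

(i) It follows that a sum of null subsheaves is null, so there is a largest
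one, $K$. The framing $\lambda$ descends to a quotient $F/K'$ exactly when
$K'$ is null, and it then descends uniquely. In that case a subsheaf $K''/K'$
is null if and only if $K''$ is null. So the framing of $F/K'$ is
non-degenerate if and only if $K'=K$. We have $K\in\fF$, since $K\subset F$.
If a subsheaf $T\subset F/K$ lies in $\tT$, then $V(T)=0$ by~(\ref{test}), so
$T$ is null and hence zero. Thus $F/K\in\fF$.

(ii) If $g$ is an automorphism of $(F,\lambda)$, then
$\lambda\circ V(g-1)=0$. So the image of $g-1$ is null, and $g=1$.
\end{proof}

Let $\sigma$ be the operator which multiplies a term of type $(r,v)$ by
$\LL^{d(v)}$. It respects the product $\ast$, since $d$ is additive.

\begin{prop}\label{prop:second}
There is a series $Q=\sum_{w\in\Delta_{\fF}}Q_w$, with $Q_0=1$ and $Q_w$
regular of type $(0,w)$, such that $\sigma(\delta)=\delta\ast Q$.
\end{prop}

\begin{proof}
For $F\in\fF$ we have $\Ext^k(\eE,F)=0$ unless $k=1$. So the spaces $V(F)$
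form a vector bundle of rank $d(w)$ on $\mathfrak{F}_w$, compatibly with base
change. The stack $\mathfrak{V}_w$ of pairs $(F,\lambda)$ is the dual bundle.
Its class in $H$ is therefore the term of type $(0,w)$ in $\sigma(\delta)$.

The non-degenerate pairs form an open substack
$\mathfrak{Q}_w\subset\mathfrak{V}_w$. Indeed, by Lemma~\ref{lem:frame} (i),
a pair is degenerate exactly when it has a null subsheaf $K$ of type $(0,w')$
with $w'\neq 0$ and $w',\,w-w'\in\Delta_{\fF}$. There are finitely many such
$w'$. For each of them, the subsheaves of type $(0,w')$ are parameterized by
a proper relative Quot scheme. They lie in $\fF$, so the spaces $V(K)$ form a
vector bundle on it, and being null is a closed condition.

By Lemma~\ref{lem:frame} (ii), $\mathfrak{Q}_w$ is an algebraic space of finite
type. It can be stratified by varieties, so $Q_w=[\mathfrak{Q}_w\to\mM]$ is
regular. The term of type $(0,w)$ in $\delta\ast Q$ is the stack of exact
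sequences $0\to K\to F\to F''\to 0$ in $\fF$, with $F$ of type $(0,w)$,
together with a non-degenerate framing of $F''$. Pulling the framing back to
$F$ gives a morphism to $\mathfrak{V}_w$, which is a geometric bijection by
Lemma~\ref{lem:frame} (i).
\end{proof}

\section{Wall-crossing formula}\label{sec:wall}
The terms of $\delta$ need not be regular, so Proposition~\ref{prop:first}
cannot be integrated as it stands. The next proposition deals with this.
We write $n(w)$ for the first coordinate of $w\in N$.

\begin{prop}\label{prop:conj}
There are rational numbers $r_w$, for $w\in\Delta_{\fF}$, with $r_0=1$ and the
following property. Let $a\in H$ be regular of type $(1,v)$, and write
\[
\delta^{-1}\ast a\ast\delta=\sum_{w\in\Delta_{\fF}}b_w,
\qquad b_w\text{ of type }(1,v+w).
\]
Then every $b_w$ is regular, and $\int b_w=r_w\int a$.
\end{prop}

\begin{proof}
Put $b=\delta^{-1}\ast a\ast\delta$. We have $\sigma(a)=\LL^{d(v)}a$ and
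$\sigma(\delta)=\delta\ast Q$, so
$\sigma(b)=\LL^{d(v)}Q^{-1}\ast b\ast Q$. In other words,
\[
Q\ast\sum_w\LL^{d(w)}b_w=\Bigl(\sum_w b_w\Bigr)\ast Q .
\]
Compare the terms of type $(1,v+w)$, and separate those involving $Q_0=1$:
\[
(\LL^{d(w)}-1)\,b_w
=\sum\bigl(b_{w'}\ast Q_{w''}-\LL^{d(w')}Q_{w''}\ast b_{w'}\bigr).
\]
Here and below, the sum is over the finitely many decompositions $w=w'+w''$
in $\Delta_{\fF}$ with $w''\neq 0$. Dividing by $\LL-1$, we get
\begin{equation}\label{rec}
[d(w)]\,b_w=\sum\bigl(\{b_{w'},Q_{w''}\}-[d(w')]\,Q_{w''}\ast b_{w'}\bigr).
\end{equation}
In each summand $0\le d(w')<d(w)$, and $b_0=a$ is regular. By
Theorem~\ref{thm:int} and induction on $d(w)$, every $b_w$ is regular. The
Euler pairing of the types $(1,v+w')$ and $(0,w'')$ is $-n(w'')$, so
integrating~(\ref{rec}) gives
\begin{equation}\label{rec2}
d(w)\int b_w=-\sum(-1)^{n(w'')}\bigl(n(w'')+d(w')\bigr)
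\int Q_{w''}\cdot\int b_{w'} .
\end{equation}
This is a linear recursion for the numbers $\int b_w$, and its coefficients
depend neither on $a$ nor on $v$. Let $(r_w)$ be its solution with $r_0=1$.
Then $\int b_w=r_w\int a$.
\end{proof}

\begin{thm}\label{thm:wall}
The series $R=\sum_{w\in\Delta_{\fF}}r_wz^w\in\QD$ satisfies
\[
\DT(X)=R\cdot\DT(A_Y),\qquad \DT(X/Y)=R\cdot\DT_0(A_Y).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:first}, $\iI=\delta^{-1}\ast\pP\ast\delta$. Applying
Proposition~\ref{prop:conj} to each term of $\pP$, we obtain
\[
\int[I_v(X)\to\mM]=\sum_{w\in\Delta_{\fF}}r_w\int[I_{v-w}(A_Y)\to\mM].
\]
The sum is finite because $\pP$ is admissible. By~(\ref{behrend}), these
integrals are minus the coefficients of $\DT(X)$ and $\DT(A_Y)$. This proves
the first formula, and the second is its part with $h=0$.
\end{proof}

\begin{rmk}
As a check on signs, let $C$ be a single $(-1,-1)$-curve, $p=0$, and
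$w=(n,-[C])$ with $n\ge 1$. The only point of $\mathfrak{F}_w$ is the rigid
sheaf $\oO_C(-n-1)$, and $\mathfrak{Q}_w=\mathbb{P}^{d(w)-1}$. So
$\int Q_w=-d(w)$, and~(\ref{rec2}) gives $r_w=(-1)^nn$. This agrees with the
value $R=\prod_{n\ge 1}(1-(-x)^ny^{-[C]})^{-n}$ known from~\cite{Yo}
and~\cite{NN}.
\end{rmk}

\section{Proof of the main theorem}\label{sec:proof}
Let $R$ be the series of Theorem~\ref{thm:wall} for $(X,p)$. Let
$R^{+}\in\QD$ be the image under $\phi_{\ast}$ of the corresponding series for
$(X^{+},-1-p)$. By Theorem~\ref{thm:wall} for $X^{+}$ and~(\ref{ncflop}),
\begin{equation}\label{plus}
\phi_{\ast}\DT(X^{+})=R^{+}\cdot\DT(A_Y),\quad
\phi_{\ast}\DT(X^{+}/Y)=R^{+}\cdot\DT_0(A_Y).
\end{equation}

\subsection{Local transformation formulas}

\begin{proof}[Proof of~(\ref{main1})]
Let $I_v^{C}\subset I_v(X)$ be the closed subset of subschemes supported on
$C$. A subscheme $Z$ with $f_{\ast}[Z]=0$ is uniquely a disjoint union
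$Z'\sqcup Z''$, where $Z'$ is supported on $C$ and $Z''\subset X\setminus C$ is
finite. On pairs of disjoint subschemes, taking the union is an \'etale map
of Hilbert schemes. Hence $\nu(Z)=\nu(Z')\nu(Z'')$, and
\[
\DT(X/Y)=\Bigl(\sum_v\chi(I_v^{C},\nu_{I_v(X)})\,z^v\Bigr)\cdot
\Bigl(\sum_{k\ge 0}\chi(\Hilb^k(X\setminus C),\nu)\,x^k\Bigr).
\]
The same holds for $X^{+}$, with the same second factor, because
$X\setminus C\cong X^{+}\setminus C^{+}$.

Take $j\colon U^{+}\to U$ as in Lemma~\ref{lem:kollar}. The analytification of
the Hilbert scheme of $X$ is the Douady space of $X$. Its open subspace of
subschemes contained in $U$ is the Douady space of $U$, which depends only on
the complex manifold $U$. So $j$ identifies an analytic neighborhood of
$I^{C^{+}}_{(n,\beta)}$ in $I_{(n,\beta)}(X^{+})$ with an analytic
neighborhood of $I^{C}_{(n,-\phi_{\ast}\beta)}$ in
$I_{(n,-\phi_{\ast}\beta)}(X)$. This identification preserves Behrend
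functions. It maps the first closed subset onto the second, and is algebraic
on them by GAGA. Hence the first factors correspond under
$i\circ\phi_{\ast}$.
\end{proof}

\begin{proof}[Proof of~(\ref{main2})]
Call a series in $\QD$ with constant term $1$ \emph{positive},
\emph{neutral} or \emph{negative} if all its other terms $x^ny^{\beta}$ have
$\omega\cdot\beta>0$, $=0$ or $<0$ respectively. Each kind is closed under
inversion. A series has at most one factorization into a positive, a neutral
and a negative factor. Indeed, the logarithms of the factors must be the
three parts into which the sign of $\omega\cdot\beta$ divides its logarithm.

By Theorem~\ref{thm:wall} and~(\ref{plus}), we have
\begin{align*}
\DT_0(A_Y)&=\DT'(X/Y)\cdot\DT_0(X)\cdot R^{-1}\\
&=(R^{+})^{-1}\cdot\DT_0(X^{+})\cdot\phi_{\ast}\DT'(X^{+}/Y).
\end{align*}
The non-constant terms of $\DT'(X/Y)$ have non-zero effective curve classes
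supported on $C$, so this series is positive. The series $R$ is supported on
$\Delta_{\fF}$, so it is negative. By~(\ref{sign}), these signs are reversed
for $X^{+}$: the series $\phi_{\ast}\DT'(X^{+}/Y)$ is negative, and $R^{+}$ is
positive. The middle factors are neutral. By uniqueness,
\[
R^{-1}=\phi_{\ast}\DT'(X^{+}/Y).
\]
Substituting this into $\DT_0(A_Y)=\DT(X/Y)\cdot R^{-1}$
gives~(\ref{main2}).
\end{proof}

\subsection{Global transformation formula}

\begin{proof}[Proof of~(\ref{main3})]
Divide the first formula of Theorem~\ref{thm:wall} by the second, and do the
same in~(\ref{plus}). The factors $R$ and $R^{+}$ cancel, and both quotients
equal $\DT(A_Y)/\DT_0(A_Y)$.
\end{proof}

\subsection{The Euler characteristic version}
Replace every Behrend function by $1$, and use the last sentence of
Theorem~\ref{thm:int}. The factor $(-1)^{n(w'')}$ disappears
from~(\ref{rec2}), and the sign disappears from~(\ref{behrend}). The arguments
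are otherwise unchanged. This completes the proof of Theorem~\ref{thm:main}.

\section{Some technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:kollar}}
\begin{proof}
The Gorenstein 3-fold $Y$ has a small resolution, so its singularities are
terminal. By a theorem of Reid~\cite[Corollary~5.38]{KM}, they are isolated
hypersurface double points. So each singular point has an analytic
neighborhood $B=\{t^2=g(z_1,z_2,z_3)\}$ which is a double cover $\pi$ of a
ball in $\mathbb{C}^3$. We choose these neighborhoods to be disjoint. Let
$\iota$ be the involution $t\mapsto -t$ of $B$. For any Weil divisor $W$ on
$B$, the divisor $W+\iota^{\ast}W=\pi^{\ast}\pi_{\ast}W$ is principal, since
every divisor on a ball is.

Put $W=f_{\ast}\omega$. The morphisms $f$, $f^{+}$ are small, and $\omega$,
$-\omega^{+}$ are relatively ample. Hence
\[
f^{-1}(B)=\Proj_B\bigoplus_{k\ge 0}\oO_B(kW),\qquad
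(f^{+})^{-1}(B)=\Proj_B\bigoplus_{k\ge 0}\oO_B(-kW).
\]
As $\iota^{\ast}W\sim -W$, the involution lifts to a biholomorphic map
$j\colon(f^{+})^{-1}(B)\to f^{-1}(B)$, which matches the fibers over the
singular point. Let $D$ be a divisor on $X$. Over $B$, the divisor
$j^{\ast}D+D^{+}$ is the strict transform of
$\iota^{\ast}f_{\ast}D+f_{\ast}D$, so it is principal. Thus
\[
D\cdot j(\Gamma)=-D^{+}\cdot\Gamma=-D\cdot\phi_{\ast}[\Gamma]
\]
for every curve $\Gamma\subset C^{+}$ over $B$. It remains to take the union
over the singular points.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:finite}}
\begin{proof}
Let $G\in\Per$ be supported in dimension $\le 1$, with class $v$. By
Riemann-Roch, the sheaf $\Theta(G)$ on $Y$ has Hilbert polynomial
\begin{equation}\label{hilb}
\chi(\Theta(G)(t))=\rk(\eE)\,h(v)\,t+d(v).
\end{equation}
Over $Y\setminus\Sing Y$ we have $\Theta(G)=\eE^{\vee}\otimes G$. So
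$f(\Supp G)$ is finite if and only if $\Theta(G)$ has finite length.

(i) Clearly $v\in\Delta$ implies $f_{\ast}\beta=0$, which implies $h(v)=0$.
If $h(v)=0$, then $\Theta(G)$ has finite length by~(\ref{hilb}), so
$v\in\Delta$.

(ii) The monoid $\Delta$ is generated by the classes of the objects $G$ for
which $\Theta(G)$ is a simple module supported at a point $y\in Y$. For these,
$d(\cl G)=\dim_{\mathbb{C}}\Theta(G)>0$. If $y$ is a smooth point, then $G$ is
the structure sheaf of a point and has class $(1,0)$. At each singular point
there are finitely many simple modules, because $A_Y/\mathfrak{m}_yA_Y$ is a
finite dimensional algebra. So $\Delta$ is generated by finitely many elements
with $d>0$, which proves the claim.

(iii) Choose a surjection $\oO_Y(-a)^{\oplus s}\to\Theta(\oO_X)$ of
$\oO_Y$-modules. If $G$ is a quotient of $\oO_X$ in $\Per$, then $\Theta(G)$ is
a quotient of $\oO_Y(-a)^{\oplus s}$. So it has a filtration with $s$ factors
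$\oO_{Z_k}(-a)$, where $Z_k\subset Y$ has dimension $\le 1$. The degrees
$e_k\ge 0$ of the one-cycles $[Z_k]$ add up to $\rk(\eE)\,m$. A subscheme $Z$
of projective space with Hilbert polynomial $et+\chi(\oO_Z)$ satisfies
$\chi(\oO_Z)\ge e(3-e)/2$, by~\cite[Corollary~5.7]{Ha}. Hence
$d(v)=\sum_k(\chi(\oO_{Z_k})-ae_k)$ is bounded below in terms of $m$.

(iv) A sheaf $F$ of type $(0,w)$ has dimension $\le 1$, and $f(\Supp F)$ is
finite because $h(w)=0$. By~(\ref{test}), it lies in $\fF$ if and only if
$\Hom(\eE,F)=0$, which is an open condition. For sheaves of dimension
$\le 1$ with a fixed Hilbert polynomial, Kleiman's
criterion~\cite[Theorem~1.7.8]{HL} says that a family is bounded as soon as
$h^0$ is bounded on it. This applies here, since $H^0(X,F)=0$ for $F\in\fF$.
\end{proof}

\end{document}
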